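\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\tz}{\tilde z}
\newcommand{\vk}{\varkappa}
\newcommand{\vt}{\vartheta}
\newcommand{\hf}{\tfrac{1}{2}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\LARGE \textbf{Weighing in Konishi}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.5 cm

\noindent \textbf{Abstract:} The planar anomalous dimension of the Konishi
operator in ${\cal N}=4$ super Yang-Mills theory has been computed order by
order, up to eleven loops. We sort it by transcendental weight instead and sum
over all loops, wrapping included. Starting from the quantum spectral curve we
show that the rational part solves the cubic equation
$\gamma(\gamma+2)^2=16g^2(2\gamma+3)$. The part of any fixed weight is a finite
sum of multiple zeta values times rational functions of this root. The
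coefficients of $\zeta(3)$ and $\zeta(5)$ are derived in closed form. The
formulae reproduce the known coefficients and fix all terms of weight up to
five at twelve loops and beyond.

\section{Introduction}

The spectrum of planar ${\cal N}=4$ super Yang-Mills theory is described by a
spin chain Bethe ansatz \cite{BS} until the interactions wrap around the
operator. For the Konishi multiplet this happens at four loops. Eden
\cite{eden} reduced the four-loop anomalous dimension to a short list of
supergraphs, without evaluating it. The number was found soon afterwards from
Feynman graphs \cite{four} and from L\"uscher corrections \cite{BJ}. Field
theory has since reached five loops \cite{five}, and integrability has given
eight \cite{LV}, ten \cite{MV1} and eleven \cite{MV2} loops. The last two
results rest on the quantum spectral curve (``QSC'') \cite{GKLV}, a system of
functional equations believed to determine the planar spectrum exactly. With
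$g^2=g_{YM}^2N/(16\pi^2)$ and $\zeta_n=\zeta(n)$ the series begins
\begin{equation}
\gamma = 12g^2-48g^4+336g^6+(-2496+576\,\zeta_3-1440\,\zeta_5)\,g^8+\ldots
\end{equation}

Every order is a rational combination of multiple zeta values (``MZVs'')
\cite{MV1}. Much less is known about sums over all loops. Leurent and Volin
\cite{LV} summed the terms of leading transcendentality into Bessel functions.
Closest in spirit to our method is the recent work \cite{DGJ} on the simpler
fishnet model, where the spectral problem is recast in terms of matrices
rational in the charges and one generating series of MZVs. In this note we
treat the terms of \emph{low} weight in the full theory.

Let $e=6g^2+\ldots$ be the power series solving
\begin{equation}
g^2=\frac{e\,(1+e)^2}{2\,(3+4e)} \, . \label{cubic}
\end{equation}
We show that the QSC implies a decomposition $\gamma=\sum_{w\geq0}\gamma^{[w]}$
with the following properties.
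\begin{enumerate}
\item Each loop order receives contributions from finitely many $w$. Each
$\gamma^{[w]}$ is a finite sum of MZVs of weight $w$ times rational functions
of $e$ with rational coefficients. In particular it is algebraic in $g^2$.
\item $\gamma^{[0]}=2e$ and $\gamma^{[1]}=\gamma^{[2]}=\gamma^{[4]}=0$, while
\begin{align}
\gamma^{[3]}&=\zeta_3\,\frac{4e^4(1+e)^2\,(1+7e+9e^2)}{(3+4e)\,(3+9e+8e^2)} \, ,
\label{g3}\\
\gamma^{[5]}&=-\zeta_5\,\frac{e^4(1+e)^2\,(30+220e+655e^2+896e^3+483e^4+40e^5)}
{(3+4e)^2\,(3+9e+8e^2)} \, . \label{g5}
\end{align}
\end{enumerate}
We do not assume that MZVs of different weight are linearly independent. If
they are, as conjectured, the decomposition by weight is unique.

Our input is the QSC with the perturbative ansatz of \cite{MV1}, which we now
recall. From here on $e$ denotes $\gamma/2$; at weight zero it will reduce to
the root of (\ref{cubic}). We write the spectral parameter as $iv$ and put
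\begin{equation}
\tau=-g^2,\quad v=z+\tz,\quad z\tz=\tau,\quad s=z-\tz,\quad y=v-\hf,\quad a=1+e \, ,
\end{equation}
where $z=v+O(\tau)$. The tilde exchanges $z$ and $\tz$. The unknowns are four
functions $P_I$ and an antisymmetric $\mu_{IJ}$ with $\mu_{14}=\mu_{23}$. The
symplectic form $\chi$ has $\chi^{23}=\chi^{41}=1$. We denote by $P^\vee$ the
row $\chi^{IJ}P_J$ and by $\mu$ the matrix $\mu_{IK}\chi^{KJ}$. The QSC
consists of the \emph{local equations}
\begin{equation}
\tilde P=\mu P \, , \qquad \mu-\tilde\mu=P\tilde P^\vee-\tilde P P^\vee
\label{local}
\end{equation}
and the relation $\tilde\mu(v)=\mu(v+1)$. The local equations imply
$P^\vee\tilde P=0$ and $\mu^2=1$.

Matrices of the type of $\mu$ will be called 5-vectors. They are traceless and
self-adjoint with respect to $\chi$, and they square to their Pfaffian. The
group $Sp(4)$ acts on them by $G\cdot x=GxG^{-1}$. Any $4\times4$ matrix is the
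sum of a scalar, a 5-vector and an element of $sp(4)$.

The functions $p=zP$ and $m=\tau\mu$ are formal power series in $\tau$. For the
Konishi multiplet
\begin{gather}
p_1=\tz+O(\tz^3),\quad p_2=1+O(\tz^2),\quad p_3=c\,z+O(\tz),\quad
p_4=d\,z^2+O(\tz^2) \, , \label{ansatz}\\
c=-\hf\,a(a+1)^2(a+2) \, , \qquad \tau d=-\tfrac16\,e\,a(a+2)(a+3) \, . \label{cd}
\end{gather}
Here $p_1,p_3$ are odd and $p_2,p_4$ are even, and the coefficients of the
powers of $\tz$ are power series in $\tau$. At each order in $\tau$, $m$ has
poles only at the integers and grows at most like a power. The combination
$\bar m=(m+\tilde m)/2$ is regular at $v=0$. Its components $12,14,34$ are even
and the other two are odd. At leading order $m$ is a polynomial,
$m_{12}=-\hf(v^2-v+\tfrac13)$, and $e=-6\tau$.

The idea is to choose a frame in which all zeta values enter through a single
source term. Without the source the QSC collapses to a handful of algebraic
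equations. The source can then be restored weight by weight, exactly in the
coupling.

\section{The source of the zeta values}

By (\ref{local}) we have $\mu=U\cdot\tilde\mu$ with $U=1+PP^\vee$, so we study
\begin{equation}
\Psi(y)=U(v)\,\Psi(y+1) \, . \label{diff}
\end{equation}
We say that $\Psi$ has \emph{degree} at most $n$ if $\Psi_I=O(v^{n+I-5/2})$ at
large $v$. For a 5-vector the condition is $x_{IJ}=O(v^{n+I+J-5})$. In this
counting infinity is a regular singular point of (\ref{diff}), and (\ref{cd})
states that the exponents are $\frac32+e,\,\frac52+e,\,-\frac52-e,\,-\frac32-e$
\cite{GKLV,GLS}. The Frobenius method gives a symplectic formal solution
\begin{equation}
\hat\Psi=\hat G(y)\,y^{eH} \, , \qquad H=\mathrm{diag}(1,1,-1,-1) \, .
\end{equation}
Since the $P_I$ have definite parity, every entry of $\hat G$ is a power of $y$
times a series in $y^{-2}$. Each coefficient is rational in $\tau$, in $e/\tau$
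and in finitely many coefficients of $p$.

These coefficients are regular at $\tau=0$. There $P=(0,1/v,-6,dv)$, and
(\ref{diff}) has the three polynomial solutions
\begin{equation}
\bigl(-2/d,\;y,\;-3v(v-1),\;*\bigr),\quad
\bigl(0,\;v^2-v+\tfrac13,\;-2v(v-1)(2v-1),\;*\bigr),\quad (0,0,0,1) \, ,
\label{pol}
\end{equation}
where the stars are polynomials obtained by summation. The only small
denominator in the Frobenius recursion is $2e$. It occurs in the first two
columns at relative order $y^{-4}$. Its numerator vanishes at $\tau=0$ because
the first two solutions (\ref{pol}) contain no logarithm. The limit is thus
finite, but it may contain an admixture of the last two columns.

The middle entries of the second solution are coprime. After rescaling, the
solutions (\ref{pol}) are therefore columns $1,2,4$ of a polynomial symplectic
matrix $G^0$. In this frame (\ref{diff}) only adds a multiple of the second
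column to the third. The polynomial part of the multiplier can be absorbed into
$G^0$, and a simple pole is excluded by parity. Hence $U$ becomes $1+T/v^2$ with
$T^2=0$.

It follows that at $\tau=0$ there is a unique Birkhoff factorisation
\begin{equation}
\hat G=G(y)\,\bigl(1+O(1/y)\bigr) \, , \qquad G\ \mbox{polynomial} \, .
\label{birk}
\end{equation}
For each column of $G$ this is a linear system of 14 equations in 14 unknowns.
Its determinant is non-zero at $\tau=0$, so (\ref{birk}) holds for general
$\tau$, with rational and regular coefficients. By uniqueness $G$ is symplectic
and has the parity of $\hat G$. We obtain
\begin{equation}
V(v)=G(y)^{-1}\,U(v)\,G(y+1)=1+\sum_{j\geq1}\frac{V_j}{v^j} \, , \qquad V_1=-eH \, .
\end{equation}
At each order in $\tau$ the sum is finite. Now define
\begin{equation}
Y=\lim_{n\to\infty}V(v+1)\cdots V(v+n)\,\exp(eHS_n) \, , \qquad
\bar Y=\lim_{n\to\infty}\exp(-eHS_n)\,V(v-n)\cdots V(v-1) \, ,
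\end{equation}
with $S_n=1+\ldots+1/n$. Because $T^2=0$, each order in $\tau$ is a finite
combination of the multiple Hurwitz zeta functions of \cite{LV}. In the Taylor
expansion at $v=0$, the monomial $V_{j_1}\cdots V_{j_l}\,v^j$ is multiplied by
MZVs of weight exactly $j_1+\ldots+j_l+j$, regularised by $\zeta_1=0$.

The relation $\tilde\mu(v)=\mu(v+1)$ implies
\begin{equation}
G(y)^{-1}\cdot\mu=V\,Y\,\cL\,\bar Y \label{glue}
\end{equation}
with a constant matrix $\cL$. This is the gluing condition of \cite{GLS} in our
frame. To see it, use (\ref{glue}) to define $\cL(v)$, which is then periodic.
The matrix $U^{-1}\mu=\mu-P\tilde P^\vee$ is invariant under the tilde and hence
regular at $v=0$. So $\cL$ is entire. It grows at most like a power, so it is
constant.

Let $E_+,E_1,E_0,E_{-1},E_-$ be the unit 5-vectors with components
$12,\,24,\,14,\,13,\,34$. The $\hat G\cdot E_j$ have degrees $4,1,0,-1,-4$. The
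matrix $(GVY)^{-1}\cdot\mu=\cL\,\bar YVY$ is a 5-vector of square one, and it
tends to $\cL\exp(\pm i\pi eH)$ for $v\to\pm i\infty$. Both limits can be
5-vectors only if $\cL$ anticommutes with $H$. Therefore
\begin{equation}
\tau\cL=\ell\,E_++\tau^2\ell^{-1}E_- \, . \label{L}
\end{equation}
At leading order $m$ is a polynomial null 5-vector of definite parity, which
makes it the wedge product of the first two solutions (\ref{pol}). Thus $\ell$
is finite and non-zero at $\tau=0$. Moreover, the admixture mentioned above
vanishes on the Konishi solution.

We define the \emph{source} $\cS$ as the 5-vector part of the non-negative
powers of $v$ in $V(Y\cL\bar Y-\cL)$. It contains only MZVs of positive weight.
Put $m'=m-G(y)\cdot\tau\cS$. By (\ref{glue}),
$m'=G\cdot(\tau\cL+O(1/v))$, and so
\begin{equation}
m'=\bigl(\ell+O(1/v)\bigr)\,\hat G\cdot E_++(\mbox{degree}\leq0) \, . \label{mprime}
\end{equation}
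For a 5-vector $x$ let
\begin{equation}
R(x)=\frac1{x_{12}}\begin{pmatrix}x_{13}&x_{14}\\x_{14}&x_{24}\end{pmatrix} .
\end{equation}
If $x=\Psi\wedge\Psi'$, both factors obey
$(\Psi_3,\Psi_4)^T=R\,(\Psi_2,-\Psi_1)^T$. The entries $11,12,22$ of
$R(\hat G\cdot E_+)$ are odd, even and odd in $y$. We call powers of the
opposite parity \emph{off-parity}. By (\ref{mprime}), $R(m')$ differs from
$R(\hat G\cdot E_+)$ by $O(y^{-3}),O(y^{-2}),O(y^{-1})$ in the three entries.
The Konishi solution thus satisfies the following conditions:
\begin{itemize}
\item[(i)] the local equations, with (\ref{ansatz}), (\ref{cd}) and the stated
regularity and parity of $\bar m$;
\item[(ii)] $m'$ has degree at most 4;
\item[(iii)] the two leading off-parity coefficients of each entry of $R(m')$
vanish, namely those of $y^0,y^{-2}$ in $R_{11}$, of $y,y^{-1}$ in $R_{12}$ and
of $y^2,y^0$ in $R_{22}$;
\item[(iv)] $m'_{12}$ and $\ell\,(\hat G\cdot E_+)_{12}$ have the same leading
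coefficient.
\end{itemize}

We will need to know $\tau\cS$ at $\tau=0$ for arbitrary values of the unknowns.
In the frame $G^0$ the matrix $\tau\cL$ is then proportional to
$E_++\sigma E_0+O(\sigma^2)$, where $\sigma$ measures the admixture. Now
$TE_+=E_+T=0$, while $TE_0=E_0T$ lies in $sp(4)$ and has no 5-vector part. Hence
\begin{equation}
\tau\cS=O(\tau)+O(\sigma^2) \, . \label{small}
\end{equation}

\section{The rational part}

Let us solve (i)--(iv) with $\cS=0$. By (ii), $\tilde p=z^{-2}mp$ obeys
$\tilde p_I=O(z^I)$. Therefore
\begin{equation}
p_1=\tz \, , \quad p_2=1+b\tz^2 , \quad m_{12}=-\frac{1-\vt}{2\alpha}\,M \, , \quad
M=z^2-\alpha z+\beta+\alpha\tz+\tz^2 , \quad \vt=b\tau \, ,
\end{equation}
where we have used $(m-\tilde m)_{12}=\tilde p_1p_2-\tilde p_2p_1=(1-\vt)s$. The
matrix $\Pi=R(m-\tilde m)$ is polynomial in $v$:
\begin{equation}
\Pi_{11}=\pi_1v \, , \qquad \Pi_{12}=\pi_2v^2+\pi_0 \, , \qquad
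\Pi_{22}=\pi_3v^3+\pi_4v \, .
\end{equation}
From $(p_3,p_4)^T=\Pi\,(p_2,-p_1)^T$ we read off $c=\pi_1-\tau\pi_2$ and
$d=\pi_2-\tau\pi_3$. The absence of a constant term in $p_4$ fixes $\pi_0$. The
first two components of $z^2\tilde p=mp$ and their tilde images give
\begin{equation}
R(m)=\Pi+C\,F \, , \qquad C=\frac{2\alpha}{(1-\vt)^2} \, , \qquad
F=\frac{\phi\phi^T-\tilde\phi\tilde\phi^T}{s\,M} \, , \qquad
\phi=\binom{z^2}{z+bz^3} \, . \label{R}
\end{equation}
The other two components only fix $m_{34}$; it vanishes in the polynomial frame
in which $\Pi=0$. This is the general solution of (i) and (ii).

Write $z^2/M=\sum_nh_nz^{-n}$, so that $h_1=\alpha$, $h_2=\alpha^2-\beta$ and
$h_3=\alpha^3-2\alpha\beta-\alpha\tau$. The coefficient of $y^{-j-1}$ in $F$ is
$\oint Fy^jdv/(2\pi i)$, and $dv/s=dz/z$. The three leading conditions in (iii)
are
\begin{equation}
\pi_1=-C(2\alpha+1) \, , \qquad \pi_2=-Cb\,(\alpha+1) \, , \qquad
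\pi_3=-Cb^2(1+\tfrac23\alpha) \, , \label{pi}
\end{equation}
whence
\begin{equation}
c=-C\,[\,2\alpha+1-\vt(\alpha+1)\,] \, , \qquad
\tau d=-C\,[\,\vt(\alpha+1)-\vt^2(1+\tfrac23\alpha)\,] \, . \label{lead}
\end{equation}
Of the three subleading conditions one fixes $\pi_4$. The other two read
\begin{equation}
h_3+\tau h_1-\hf h_2=0 \, , \qquad h_1+b\,h_3=0 \, . \label{sub}
\end{equation}

At $\tau=0$ the system is triangular. The equation $2\alpha(2\alpha+1)=6$ has
the simple root $\alpha=1$. Then (\ref{sub}) gives $\beta=\frac13$ and $b=-3$,
next $d=12$ gives $e/\tau=-6$, and (iv) fixes $\ell$. This is the leading order
of the Konishi solution, which we call the \emph{base point}. Each unknown
enters its equation with non-zero derivative, so the base point is a
non-degenerate solution.

For general $\tau$ introduce $r=3+4e$ and $k=a^2/r$. Equations (\ref{cd}) and
(\ref{lead}) are solved by
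\begin{equation}
\alpha=a \, , \qquad \vt=\frac e{a+1} \, .
\end{equation}
The first equation (\ref{sub}) gives $\beta=(2a-1)k$. The second becomes
$\tau/\vt-\tau=2\beta-a^2$, that is
\begin{equation}
\tau=-\hf\,e\,k \, .
\end{equation}
This is the cubic (\ref{cubic}). All the other unknowns are rational functions
of $e$.

We also record the next off-parity coefficients. On the solution
\begin{equation}
h_2=2ak \, , \quad h_3=\hf a(a+1)k \, , \quad h_4=(a-\tfrac14e^2)k^2 , \quad
h_5=-\hf ea^2k^2 ,
\end{equation}
and the coefficients of $y^{-4},y^{-3},y^{-2}$ in $F_{11},F_{12},F_{22}$ are
\begin{equation}
K\,(1,\rho,\rho^2) \, , \qquad K=-\frac{k^2e^4}{2a} \, , \qquad
\rho=\frac a{(a+1)\tau} \, . \label{next}
\end{equation}

\section{Algebraicity at fixed weight}

The unknowns are $e/\tau$, $\ell$ and the coefficients of $p$ and $\bar m$. We
call \emph{high} the coefficients of $\tz^j$ in $p_I$ with $j>I$, and those
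coefficients of $\bar m$ which exceed degree 4. The remaining \emph{low}
unknowns are finite in number.

By (ii), the high coefficients of $\bar m$ equal those of $G\cdot\tau\cS$. By
(ii) and $\tilde p=z^{-2}mp$, the high coefficients of $\tilde p$ equal those of
$z^{-2}(G\cdot\tau\cS)p$. This gives one equation for each high unknown.

For the low unknowns we use the coefficients of the local equations together
with (iii) and (iv), applied to the part of $m'$ of degree at most 4. When the
source and the high unknowns are put to zero, the linearisation of these
equations at the base point is injective by Section 3. We select a square subset
with invertible Jacobian. Together with the equations for the high unknowns it
will be called the \emph{square system}.

Now multiply every MZV of weight $w$ in $Y$ and $\bar Y$ by $\varepsilon^w$. By
(\ref{small}), the source and its derivatives with respect to the unknowns
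vanish at the base point. The linearisation of the square system there is
consequently block triangular and invertible, with rational entries. At a given
order in $\tau$ each equation involves finitely many unknowns and finitely many
MZVs. By induction on the order, there is exactly one power series solution
through the base point. Each of its coefficients is a polynomial in
$\varepsilon$, in which $\varepsilon^w$ is multiplied by a rational combination
of MZVs of weight $w$.

The same uniqueness holds at $\varepsilon=1$, where the Konishi solution solves
the square system. We may thus define $\gamma^{[w]}$ as the coefficient of
$\varepsilon^w$ in $2e$. These series add up to $\gamma$, with finitely many
terms at each loop order.

Next we expand in $\varepsilon$ at fixed $\tau$. The order $\varepsilon^0$ is the
solution of Section 3. It lies in the field $\mathbb{Q}(e_0)$, where
$e_0=\gamma^{[0]}/2$; note that $\tau$ belongs to this field too. Up to order
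$\varepsilon^w$ the source is a polynomial in $v$. Its coefficients involve only
$\ell$ and $V_1,\ldots,V_w$, which are rational in $\tau$ and in finitely many
unknowns. Hence only finitely many high unknowns are non-zero at order
$\varepsilon^w$, and they are given explicitly by lower orders.

The low unknowns at this order solve a finite linear system. Its matrix has
entries in $\mathbb{Q}(e_0)$ and is invertible, because it is so at $\tau=0$. By
induction its right hand side is a combination of MZVs of weight $w$ with
coefficients in $\mathbb{Q}(e_0)$. The same then holds for the solution, which
proves property 1.

It also follows that any solution of (i)--(iv) modulo $\varepsilon^{w+1}$ which
starts with that of Section 3 agrees with ours to this order. It is therefore
enough to exhibit one.

\section{Weights three and five}

There is no source at weight one. At weight two both $Y$ and $\bar Y$ contain
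$\zeta_2(L_2-vV_1)$, with $L_2=V_2-\hf V_1^2\in sp(4)$. Since $\cL$ anticommutes
with $V_1$, they contribute $\zeta_2\{\cL,L_2\}$. This lies in $sp(4)$ and drops
out of $\cS$ for any value of the unknowns. So there is no correction at weight
two, and no cross term between weights two and three. Up to weight five we may
evaluate the source on the rational solution and work to first order in it.

This is done in the Appendices. At weight four the source only shifts $\ell$. At
weights three and five it has two effects. First,
\begin{equation}
G\cdot\tau\cS=\bigl(\theta(z)+\theta(\tz)\bigr)\,m+(\mbox{degree}\leq4) \, ,
\qquad \theta(z)=\theta_2z^2+\theta_4z^4 . \label{eff}
\end{equation}
Second, adding $G\cdot\tau\cS$ to $m$ changes $R/C$. The leading off-parity
coefficients of the change are $\vk_0K(1,\rho,\rho^2)$. The subleading ones are
$\vk_1K$ in the entry $11$ and $\vk_2\rho K$ in the entry $12$. The values are
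\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \mbox{coefficient of }\zeta_3 & \mbox{coefficient of }\zeta_5\\ \hline
\theta_4 & 0 & -2e\\
\theta_2 & -2e & e^2(10+20e+2e^2-15e^3)/r\\
\vk_0 & 0 & -2(3+2e)(2+5e)\\
\vk_1 & -2(1+2e)(1+3e) & (18+120e+319e^2+396e^3+198e^4+15e^5)/r\\
\vk_2 & -2(1+2e)(1+3e) & (6+66e+232e^2+336e^3+183e^4+15e^5)/r
\end{array} \label{table}
\end{equation}

To satisfy (ii) we dress the ansatz of Section 3. We multiply $p$ by
$\exp\theta(\tz)$ and $m_{12}$ by $\exp(\theta(z)+\theta(\tz))$, keep the form of
$\Pi$, and readjust $\pi_0$. The local equations are solved as before, with
$\phi\phi^T$ in (\ref{R}) replaced by $\exp(-2\theta(\tz))\,\phi\phi^T$, and
likewise for its tilde image. The variation of $m$ has the form (\ref{eff}), so
(ii) holds. The tilde term of $F$ is still too small to enter (iii). The only
effect of the dressing on (iii) is the shift
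\begin{equation}
h_2\to h_2-\xi \, , \qquad h_3\to h_3-a\,\xi \, , \qquad \xi=2\theta_2\tau^2 .
\end{equation}

We keep $e$ fixed and vary $\alpha,\vt,\beta,\tau$. The leading conditions (iii)
shift $\pi_1,\pi_2,\pi_3$ in (\ref{pi}) by
$C\vk_0K\,(2,\,\rho,\,\frac23\rho^2)$. The two brackets in (\ref{lead}) thereby
acquire the terms
\begin{equation}
-\frac{a+2}{a+1}\,\vk_0K \, , \qquad -\frac{a(a+3)}{3(a+1)^2}\,\vk_0K \, .
\end{equation}
Since $c$ and $\tau d$ are fixed by (\ref{cd}), we find
\begin{equation}
\delta\alpha=\frac{a\,\vk_0K}{2(2a+1)} \, , \qquad
\delta\vt=\frac{\vk_0K}{(a+1)(2a+1)} \, .
\end{equation}
Equations (\ref{sub}) now have the right hand sides $\vk_1K$ and $\vk_2\rho K$.
Dividing the second one by $ab$ and using $1/b=\tau/\vt$, they become
\begin{align}
(3a^2-a-2\beta)\,\delta\alpha-\hf r\,\delta\beta-(a-\hf)\,\xi&=\vk_1K \, , \\
\frac2e\,\delta\tau-\frac\tau{\vt^2}\,\delta\vt+2a\,\delta\alpha-2\,\delta\beta-\xi
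&=\frac{\vk_2K}e \, .
\end{align}
The remaining conditions fix $\pi_4$ and $\ell$. Eliminating $\delta\beta$ gives
\begin{equation}
\frac{\delta\tau}\tau=\frac{ae^3}{2r^2}\left[\,r\vk_2-4e\vk_1-\frac{a\,\theta_2}e
-\frac{a^2(6+13e+8e^2)}{2r(3+2e)}\,\vk_0\right] .
\end{equation}
With (\ref{table}) we arrive at the exact relation between $g^2$ and $e=\gamma/2$,
up to terms of weight six and higher:
\begin{equation}
g^2=\frac{ea^2}{2r}\left[1-\zeta_3\,\frac{2ae^3(1+7e+9e^2)}{r^2}
+\zeta_5\,\frac{ae^3(30+220e+655e^2+896e^3+483e^4+40e^5)}{2r^3}\right] .
\end{equation}
The logarithmic derivative of $ea^2/r$ is $(3+9e+8e^2)/(ear)$. Inverting to first
order yields (\ref{g3}) and (\ref{g5}), which completes property 2.

\section{Conclusions}

Expanded in transcendental weight, the planar Konishi anomalous dimension is
algebraic in the coupling at every step, and a single cubic equation governs all
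weights. Lagrange inversion of (\ref{cubic}), (\ref{g3}) and (\ref{g5}) gives,
for example,
\begin{equation}
\begin{array}{r|r|r|r}
\mbox{loops} & \mbox{rational part} & \zeta_3 & \zeta_5\\ \hline
4 & -2496 & 576 & -1440\\
5 & 15168 & 6912 & -8640\\
8 & 54408192 & -83496960 & -19678464\\
11 & -242508705792 & 107663966208 & 180173002752\\
12 & 3289043632128 & -14538424320 & -2446565326848
\end{array}
\end{equation}
The first line is the complete four-loop value sought in \cite{eden}. All three
series agree with \cite{MV1,MV2} through eleven loops. This is an independent
check, because the derivation uses no data beyond the leading order. To our
knowledge the twelve-loop line and all higher orders are new.

The root of (\ref{cubic}) has branch points where $3+9e+8e^2=0$, that is at
$g^2=(-61\pm5i\sqrt{15})/1024$. Both have modulus $1/16$. The rational part thus
has radius of convergence $|g|=1/4$, the value observed numerically for the
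complete series \cite{MV1}.

Our assumption is the validity of the QSC with the ansatz of \cite{MV1}; we have
not derived it from Feynman graphs. Further, we have not evaluated the weights
from six onwards, so the twelve-loop coefficient is not complete. By Section 4
each further weight is a finite linear problem which settles all loop orders at
once.

\section*{Appendix A: The source on the rational solution}

In both Appendices all quantities refer to the solution of Section 3, and
$\nu=G(y)^{-1}\cdot\mu$. We absorb the constants in (\ref{L}) into $E_\pm$, so
that $\cL=E_++E_-$.

\subsection*{The form of $\nu$}

We first show that $\nu$ is bounded at infinity. Expand
$\mu=\sum_j\omega_j(v)\,\hat\Psi(y)\cdot E_j$. Then
$\tilde\mu=\sum_j\omega_j(v)\,\hat\Psi(y+1)\cdot E_j$, and
\begin{equation}
\mu(v+1)-t\,\tilde\mu(v)=\sum_j\,[\,\omega_j(v+1)-t\,\omega_j(v)\,]\,
\hat\Psi(y+1)\cdot E_j \, , \qquad
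t=\frac{\mu_{12}(v+1)}{\tilde\mu_{12}(v)}=1-\frac{2e}v+\ldots \label{step}
\end{equation}
By parity, $R(v+1)-\tilde R(v)$ is twice the off-parity part of $R$. By (iii)
the left hand side of (\ref{step}) therefore has degree at most $-1$. If
$\omega_j\sim v^n$, the bracket behaves as $(n+2e)v^{n-1}$, and $n+2e\neq0$ for
$j\neq+$. Hence $\omega_1=O(1/v)$, $\omega_0=O(1)$ and $\omega_{-1}=O(v)$. The
term with $j=-$ has degree at most 0, so that $\omega_+\sim v^{-2e}$.

The coefficient of $v$ in $\omega_{-1}$ is proportional to the quadratic form
(\ref{next}) evaluated on $(\Psi_2,-\Psi_1)$, where $\Psi$ is the second column
of $\hat\Psi$. Summing $\Psi(y+1)-\Psi(y)\propto P\,v^{a+1}$ gives, at leading
order,
\begin{equation}
(\Psi_2,-\Psi_1)\propto\Bigl(\frac v{a+1},\,-\frac\tau a\Bigr) \, . \label{null}
\end{equation}
This is annihilated by $(1,\rho v)$, so $\omega_{-1}=O(1)$. Finally $\mu^2=1$
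gives $\omega_-=O(v^{2e})$. Thus $\nu$ is bounded.

The matrix $V^{-1}\nu=G(y+1)^{-1}U^{-1}\mu\,G(y)$ is a polynomial in $v$, and
hence a constant. It anticommutes with $H$ because $\nu^2=1$. By (iv) it equals
$\cL$, so
\begin{equation}
V=\nu\,\cL \, .
\end{equation}
Next, $q=G^{-1}P$ and $\tilde q=\nu q$ are $O(v^2)$. By (\ref{local}),
$\tilde\nu=O(v^4)$, so that $\nu$ is a polynomial of degree at most four in
$1/z$. The local equations also give $\{\nu,\tilde\nu\}=2$, which makes the top
coefficient of $\nu$ anticommute with $\cL$. Lastly,
$G(y+1)^{-1}\cdot\tilde\mu=\cL\nu\cL$ is the parity image of $\nu(-v)$. Together
with $\nu^2=1$ these facts imply
\begin{equation}
\nu=N(z)\,E_++N(-z)\,E_-+\eta \, , \qquad
N(z)=1-\frac ez+\frac{e^2}{2z^2}+\frac l{z^3} \, .
\end{equation}
The $E_0$ component of $\eta$ is a multiple of $z^{-3}$, and its $E_{\pm1}$
components are combinations of $z^{-2}$ and $z^{-4}$. We write
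$\eta=\sum_j\eta_j/v^j$; then $\eta_2^2=-2el-e^4/4$. In Appendix B we will find
$l=e^2\tau$.

\subsection*{Evaluation of the products}

We have $V=\exp(\lambda H)+\eta\cL+O(\eta^2)$, where
\begin{equation}
\lambda=\hf\log\frac{N(z)}{N(-z)}=-\frac ev+\frac{\lambda_3}{v^3}+\ldots \, ,
\qquad \lambda_3=l-e\tau+\tfrac16e^3 .
\end{equation}
We work up to weight five. We discard terms $O(1/v)$ and constant multiples of
$E_\pm,E_0$, since by (\ref{mprime}) they only affect $\ell$ in (i)--(iv).

Without $\eta$, the product $VY\cL\bar Y$ is $\exp((\lambda+\Lambda)H)\,\cL$. Up
to a constant,
\begin{equation}
\Lambda=\sum_{n\geq1}[\lambda(v+n)-\lambda(v-n)]
=-2e\,\zeta_3v^2+\zeta_5\,(-2ev^4+12\lambda_3v^2) \, .
\end{equation}
The matrix $\eta$ commutes with $H$ and anticommutes with $\cL$. The terms linear
in $\eta$ therefore have the 5-vector part
\begin{gather}
\eta\cosh\Lambda+\sum_{n\geq1}\bigl[\,\eta(v+n)\cosh\Phi_n(v)
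-\eta(v-n)\cosh\Phi_n(-v)\,\bigr] \, , \\
\Phi_n=\sum_{0\leq j<n}\lambda(v+j)-\sum_{j>n}\lambda(v+j)
+\sum_{j\geq1}\lambda(v-j) \, .
\end{gather}
Replacing each $\cosh$ by one gives
$-4\zeta_3\eta_2v+\zeta_5(-8\eta_2v^3+12\eta_3v^2-8\eta_4v)$. By the weight
counting of Section 2, the only further term is $e^2\eta_2v$ times the
coefficient of $v$ in
\begin{equation}
\sum_{n\geq1}\frac{(u_n+\pi\cot\pi v)^2}{(v+n)^2} \, , \qquad
u_n=2\psi(v+n)-2\psi(1)+\frac1{v+n} \, .
\end{equation}
With $S^{(j)}_n=\sum_{i\leq n}i^{-j}$ we use the Euler sums \cite{FS}
\begin{align}
&\textstyle\sum S_n/n^2=2\zeta_3 \, , &
&\textstyle\sum S_n/n^4=3\zeta_5-\zeta_2\zeta_3 \, , &
&\textstyle\sum S^{(2)}_n/n^3=3\zeta_2\zeta_3-\frac92\zeta_5 \, , \nonumber\\
&\textstyle\sum S^{(3)}_n/n^2=\frac{11}2\zeta_5-2\zeta_2\zeta_3 \, , &
&\textstyle\sum S_n^2/n^3=\frac72\zeta_5-\zeta_2\zeta_3 \, , &
&\textstyle\sum S_nS^{(2)}_n/n^2=\zeta_5+\zeta_2\zeta_3 \, .
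\end{align}
The terms with two, one and no cotangents contribute
$8\zeta_2\zeta_3-4\zeta_5$, $10\zeta_5-20\zeta_2\zeta_3$ and
$12\zeta_2\zeta_3-22\zeta_5$. The total is $-16\zeta_5$.

At second order in $\eta$ only $\eta_2^2$ without any $\lambda$ can matter. We may
then put $V=\exp(\eta_2\cL/v^2)$, so that all factors $V$ commute, and obtain
$8\zeta_5\eta_2^2\,v\,\cL$. Higher orders in $\eta$ do not contribute. In
summary,
\begin{gather}
\cS=(\Lambda+8\zeta_5\eta_2^2v)\,\nu+\cS' \, , \label{S}\\
\cS'=-2\Lambda N(-z)E_--\Lambda\eta-4\zeta_3\eta_2v
+\zeta_5\bigl[-8\eta_2v^3+12\eta_3v^2-(8\eta_4+16e^2\eta_2)v\,\bigr] \, . \nonumber
\end{gather}
Equivalently, $\cS'$ arises from $\nu$ by the linear substitution $N(z)\to0$,
$z^{-j}\to s_j$, with
\begin{equation}
\begin{split}
s_1&=\zeta_3(2v^2+2ev)+\zeta_5[\,2v^4+2ev^3+(12\tau-e^2)v^2+(2e\tau-12\lambda_3)v\,] \, ,\\
s_2&=\zeta_3(-4v+2e)+\zeta_5[-8v^3+2ev^2-16(\tau+e^2)v+4e\tau-12\lambda_3\,] \, ,\\
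s_3&=\zeta_5(12v^2+2ev) \, , \qquad s_4=\zeta_5(-8v+2e) \, .
\end{split} \label{subst}
\end{equation}

\section*{Appendix B: The response to the source}

Let $M_j/M$ be the part of $F_{1j}$ that decays at infinity. From (\ref{R}),
\begin{equation}
\begin{split}
M_1&=2ak\,z-a\beta-(a^2+\beta)\tz-2a\tz^2 ,\\
M_2/b&=-\hf k^2(2+5e+4e^2)-a(2+3e)k\,\tz-2a^2\tz^2-2a\tz^3 .
\end{split}
\end{equation}
Since $\mu=G(y)\cdot\nu$, the functions $M,M_1,M_2$ are combinations of the
components of $\nu$ with coefficients polynomial in $y$. For $M$ and $M_2$ the
coefficients of $N,z^{-1},z^{-3}$ are even and those of $z^{-2},z^{-4}$ are odd.
For $M_1$ it is the other way round.

The degrees of the $\hat G\cdot E_j$ bound these coefficients. In $M$ they are at
most quadratic, and $y^2$ multiplies only $N$. In $M_1$ and $M_2$ they are at
most linear, because the subtracted polynomial part of $R$ is that of
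$R(\hat G\cdot E_+)$. Comparing powers of $z$ fixes them uniquely and gives
$l=e^2\tau$. With
\begin{equation}
f_1=\frac{e^4}{2r} \, , \qquad f_2=-\hf k^2e^3 , \qquad
A=(1+3e)k-\tfrac14-e-\hf e^2
\end{equation}
the result is
\begin{equation}
\begin{split}
M&=(y^2+A)\,N+f_1\Bigl[\frac{(1+2e)y}{z^2}-\frac ez
-\frac{\tau(1+3e+3e^2)}{e\,z^3}\Bigr]-\frac{e^2\tau^2y}{z^4} \, ,\\
M_1&=2ak\,\Bigl[\,y\,N+\frac{f_1(1+2e)}{2z^2}-\frac{e^2\tau^2}{z^4}\Bigr] \, ,\\
M_2/b&=-\hf k^2(2+5e+4e^2)\,N+f_2\Bigl[\frac{(1+2e)y}{z^2}-\frac{2e}z
-\frac{\tau(1+2e)(1+3e)}{e\,z^3}\Bigr] \, .
\end{split} \label{dec}
\end{equation}
Note that $K=-akf_1$ and $\rho K=bf_2$. We denote by $\delta M,\delta M_j$ the
images of (\ref{dec}) under the substitution (\ref{subst}).

By (\ref{birk}) and parity, the components of $G\cdot\cS'$ along
$\hat G\cdot E_j$ for $j=+,1,0,-1,-$ grow at most like $v^2,v^3,v^2,v^3,v^4$.
Hence $G\cdot\cS'=(\delta M/M)\,\mu+(\mbox{degree}\leq4)$, where
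\begin{equation}
\frac{\delta M}M=-\zeta_5f_1\,[\,2(4+9e)v^2+4(1+2e)^2v\,]+O(1) \, .
\end{equation}
Since $8\eta_2^2=4f_1(1+2e)^2$, the odd term cancels against the one in
(\ref{S}). This proves (\ref{eff}), with
\begin{equation}
\theta_4v^4+(\theta_2-4\tau\theta_4)v^2=\Lambda-2\zeta_5f_1(4+9e)v^2 ,
\end{equation}
which gives the first two rows of (\ref{table}).

The multiple of $\nu$ in (\ref{S}) does not change $R$. The entries $11$ and $12$
of $R/C$ thus change by
\begin{equation}
\delta\Bigl(\frac{M_j}M\Bigr)=\frac{M\,\delta M_j-M_j\,\delta M}{M^2} \, ,
\end{equation}
which we expand at large $y$. At weight three
\begin{equation}
\delta\Bigl(\frac{M_1}M\Bigr)=-2\zeta_3K(1+3e)\Bigl[\frac2y+\frac{1+2e}{y^2}
+\ldots\Bigr] , \quad
\delta\Bigl(\frac{M_2}M\Bigr)=-2\zeta_3\rho K(1+3e)\Bigl[2+\frac{1+2e}y
+\ldots\Bigr] .
\end{equation}
At weight five the coefficients of $y^0,y^{-2}$ in the first expansion are
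$\vk_0K,\vk_1K$, and those of $y,y^{-1}$ in the second are
$\vk_0\rho K,\vk_2\rho K$, with the values listed in (\ref{table}).

Finally, the terms of $G\cdot\cS'$ along $\hat G\cdot E_j$ for $j=0,-1,-$ have
degree at most 2. At the two leading orders the change of $R$ therefore comes
from $\hat G\cdot E_1$ alone, and this annihilates (\ref{null}). So the leading
off-parity coefficient in the entry $22$ is $\vk_0\rho^2K$.

\end{document}
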